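# Control of "Gauge Modes" in Finite-Difference ADM Evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which of the usual centered difference approximations to the nonlinear ADM equations, with unit lapse and zero shift, control the gauge and constraint error modes. If second derivatives are computed as products of first differences, the method of lines converges for every smooth periodic solution. The standard compact stencil of order $2p$ does so if and only if one adds Kreiss–Oliger dissipation containing $2q$ derivatives with $q\le p$. In the convergent cases the error modes obey a mesh-independent estimate on every background, with the loss of one derivative. In the other cases, which include the customary choice $q=p+1$, a pure gauge perturbation of a flat spacetime is amplified by $\exp(ch^{-\gamma})$ with an explicit $\gamma>0$, and the nonlinear scheme diverges for certain smooth vacuum data.

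## 1. Introduction

With unit lapse and zero shift, the vacuum ADM evolution equations are

$$\partial_tg=-2K,\qquad \partial_tK=\mathcal R(g,\partial g,\partial^2g)+(\operatorname{tr}K)K-2Kg^{-1}K.\tag{1}$$

Here $\mathcal R$ is the coordinate expression for the 3-Ricci tensor, a term linear in $\partial^2g$ plus a term quadratic in $\partial g$. We consider free evolution on the torus $(\mathbb R/2\pi\mathbb Z)^3$.

Take a grid of spacing $h=2\pi/N$ and keep time continuous. Replace $\partial_i$ by the standard centered difference $D_i$ of order $2p$, and $\partial_i\partial_j$ by $D_{ij}=D_iD_j$ for $i\ne j$. For $D_{ii}$ there are two usual choices:

- the *compact* stencil, which is the $(2p+1)$-point formula of order $2p$;
- the *wide* stencil, $D_{ii}=D_iD_i$.

Kreiss–Oliger dissipation [1] is applied to $g$ and $K$ by replacing $\partial_t$ with

$$\mathcal D=\partial_t+Q,\qquad Q=\sigma h^{2q-1}\sum_i(-D_{+i}D_{-i})^q,\qquad \sigma\ge0,\ q\ge1,$$

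where $D_{\pm i}$ are the one-sided differences. With $K=-\frac12\mathcal Dg$, the scheme reads

$$\mathcal D^2g+2\mathcal R(g,Dg,D^2g)-(\mathcal Dg)g^{-1}(\mathcal Dg)+\tfrac12(\operatorname{tr}\mathcal Dg)\,\mathcal Dg=0.\tag{2}$$

Let $(g_h,K_h)$ be its solution, started from the grid values of the exact data. We write the linearization of (2) about a smooth metric as

$$\mathcal Lu:=\mathcal D^2u+B\,\mathcal Du+Pu=F,\tag{3}$$

where $B$ is a matrix function and $P$ is a second order difference operator.

The norm $\|\cdot\|$ is the grid $L^2$ norm, and $\|\cdot\|_1$ also includes first forward differences. The norm $|\cdot|_m$ is the maximum of all forward difference quotients of order at most $m$. Constants, including those implied by $\lesssim$ and $\asymp$, are independent of $h$.

## 2. "Gauge Modes" on a Grid

Matzner et al. [2] linearized (1) about flat space and found gauge and constraint error modes that grow linearly in time. They argued that a well specified convergent discretization would control these modes, without establishing which discretizations qualify.

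Later work was mostly negative. Alcubierre et al. [3] conjectured that the zero speed modes cause the instabilities of ADM codes, and examined the spectrum of the second order stencil on flat space. Calabrese, Pullin, Sarbach and Tiglio [4] proved that common discretizations of constant coefficient weakly hyperbolic systems are unstable in $L^2$, whatever the amount of dissipation. They also reported nonconvergent ADM runs. Calabrese, Hinder and Husa [5] showed that discretized ADM about Minkowski space, with densitized lapse, is unstable in the norm appropriate to wave equations. The growth they exhibit is polynomial in $1/h$, and flat space tests show only secular growth [6]. Miller [7] found frozen coefficient instabilities numerically in another gauge. On the positive side, Colombini, Nishitani and Rauch [8] proved convergence of a spectral scheme for linear weakly hyperbolic systems with Gevrey data.

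We know of no earlier proof of convergence, or of divergence for smooth data, for difference approximations of the nonlinear equations (1). The following two theorems settle the question for every scheme of the form (2).

**Theorem 1.** *Use either the wide stencil, or the compact stencil with $\sigma>0$ and $q\le p$.*

*(a) Let the background range over a family of uniformly positive metrics that is bounded in $C^\infty([0,T]\times\mathbb T^3)$. For small $h$, every solution of (3) satisfies*

$$\|u(t)\|+\|\mathcal Du(t)\|\le C\Big(\|u(0)\|_1+\|\mathcal Du(0)\|+\int_0^t\|F\|\,dt'\Big).\tag{4}$$

*(b) Let $(g,K)$ be any smooth solution of (1) on $[0,T]\times\mathbb T^3$. For small $h$, the solution $(g_h,K_h)$ exists on $[0,T]$, and for every $m$*

$$|g_h-g|_m+|K_h-K|_m\le C_mh^\ell .$$

*Here $\ell=2p$ if $\sigma=0$, and $\ell=\min(2p,2q-1)$ otherwise. If the initial data carry an error of size $\vartheta\le h^4$ in $\|\cdot\|_1\times\|\cdot\|$, the solution still exists and its $L^2$ error is at most $C(h^\ell+\vartheta)$.*

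The linearly growing modes of [2] show that $\|u(t)\|$ in (4) cannot be replaced by $\|u(t)\|_1$. The instabilities proved in [4, 5] concern estimates with no such loss, so there is no conflict.

For the converse, put $x'_1=(x_1+x_2)/\sqrt2$, $x'_2=(x_1-x_2)/\sqrt2$ and $x=x_1+x_2$. For any smooth positive $2\pi$-periodic function $\mathcal A$, the spacetime

$$-dt^2+\mathcal A(x)\,dx_1'^2+dx_2'^2+t^2dx_3^2,\qquad t\ge1,\tag{5}$$

is flat. It therefore satisfies (1) and the constraints.

**Theorem 2.** *Use the compact stencil with $\sigma=0$ or with $q>p$. Set*

$$\gamma=\tfrac12\quad(\sigma=0),\qquad \gamma=\frac{2q-2p-1}{4q-2p-1}\quad(\sigma>0).$$

*(a) Linearize about (5) with $\mathcal A=1$. There are $c,\tau_0>0$ such that, for each small $h$, some pure gauge initial perturbation with $\mathcal Du(1)=0$ satisfies*

$$\|u(t)\|_1+\|\mathcal Du(t)\|\ge c\,\|u(1)\|\exp\big(c(t-1)h^{-\gamma}\big),\qquad 1\le t\le1+\tau_0 .$$

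*(b) There is a smooth $\mathcal A$ for which the nonlinear scheme diverges. More precisely, there is no $T>1$ such that, for all small $h$, the solution exists on $[1,T]$ with $|g_h|_2+|K_h|_1+|g_h^{-1}|_0$ bounded independently of $h$.*

For the second order scheme, the usual dissipation thus lowers $\gamma$ only from $1/2$ to $1/5$.

## 3. Preliminaries

**Stencils.** Put $\Omega(\xi)=2\sin(\xi/2)$. The symbol of $D_j$ is $is(hk_j)/h$, and that of the compact $D_{jj}$ is $-d(hk_j)/h^2$. Here $s$ and $d$ are the unique odd and even trigonometric polynomials of degree $p$ with $s=\xi+O(\xi^{2p+1})$ and $d=\xi^2+O(\xi^{2p+2})$.

Uniqueness gives $d'=2s$. The function $1-s'$ is a polynomial of degree $p$ in $\Omega^2$ that vanishes to order $2p$ at $\xi=0$, so $1-s'=C\Omega^{2p}$. Since $s'$ has mean zero, $C>0$. Hence $s$ is concave on $[0,\pi]$ and positive in the interior. The function $e=d-s^2$ has $e'=2Cs\,\Omega^{2p}$, and therefore

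$$e\asymp\Omega^{2p+2},\qquad d\asymp\Omega^2.\tag{6}$$

Write $s_j=s(hk_j)/h$ and $e_j=e(hk_j)/h^2$, and let $s$ also denote the covector $(s_j)$. The symbol of $D_{ij}$ is $-\Xi_{ij}$, where

$$\Xi=ss^T+E\ge0 .$$

Here $E=\operatorname{diag}(e_j)$ for the compact stencil and $E=0$ for the wide one.

**The Ricci symbol.** With contractions taken using $g$, the principal symbol of $P$ is $L[\Xi]$, where

$$L[\Xi]u=(\operatorname{tr}\Xi)u+(\operatorname{tr}u)\Xi-\Xi u-u\Xi .$$

*The eigenvalues of $L[\Xi]$ are real and nonnegative.* To see this, use an orthonormal frame in which $\Xi=\operatorname{diag}(a_1,a_2,a_3)$. The component $u_{12}$ is multiplied by $a_3$, and cyclically. On the diagonal,

$$(Lu)_{ii}=\sum_{j\ne i}(a_ju_{ii}+a_iu_{jj}).$$

If all $a_i>0$, the substitution $u_{ii}=\sqrt{a_i}\,z_i$ turns this map into the symmetric matrix of the form $\sum_{i<j}(\sqrt{a_j}z_i+\sqrt{a_i}z_j)^2$. The general case follows by continuity.

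For a covector $X$ and a symmetric tensor $u$, define

$$(GX)_{ij}=s_iX_j+s_jX_i,\qquad (Vu)_i=s^ju_{ij}-\tfrac12s_i\operatorname{tr}u .$$

Thus $GX$ is the longitudinal mode of [2]. As in DeTurck's treatment of the Ricci operator [9],

$$L[ss^T]=|s|^2-GV,\qquad VG=|s|^2,\qquad L[ss^T]G=0.\tag{7}$$

For any covector $n$, direct expansion gives

$$\begin{aligned}VL[nn^T]GX={}&\big(|n|^2|s|^2-(n\cdot s)^2\big)X+\big((n\cdot s)(s\cdot X)-|s|^2\,n\cdot X\big)n\\&+\big((n\cdot s)(n\cdot X)-|n|^2\,s\cdot X\big)s .\end{aligned}$$

The inner product of this with a covector $X'$ is a Gram determinant, equal to $\det(n,s,X)\det(n,s,X')/\det g$. Summing over $n=dx^j$, we obtain

$$(\det g)\,g^{-1}VL[E]G=\sum_je_j\,c_jc_j^T,\qquad c_j^TX:=(s\times X)^j.\tag{8}$$

The right side is nonnegative and *does not depend on the metric*. It will serve as a potential energy for the gauge modes.

**Symbols.** We use a calculus of difference operators in the spirit of Lax and Nirenberg [10]. Under the hypotheses of Theorem 1, define weights by

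$$\begin{array}{lll}\text{wide:}&\Lambda^2=1+\sum_js_j^2,&w=1,\\[2pt]\text{compact:}&\Lambda^2=1+h^{-2}\sum_j\Omega(hk_j)^2,&w=1+Q,\end{array}$$

and put $\varepsilon=h\Lambda\lesssim1$. In the compact case $w\asymp1+\varepsilon^{2q-1}\Lambda\lesssim\Lambda$.

Let $m$ be a product of powers of $\Lambda,w,\varepsilon$. The class $S(m)$ consists of smooth matrix symbols $a(t,x,k)$, of period $2\pi/h$ in each $k_j$, such that

$$|\partial_{t,x}^\alpha\partial_k^\beta a|\le C_{\alpha\beta}\,m\Lambda^{-|\beta|}.$$

Expand $a=\sum_na_n(t,k)e^{in\cdot x}$. It acts on grid functions as the sum of the Fourier multipliers $a_n$, each followed by multiplication by $e^{in\cdot x}$. The composition of two such operators has symbol

$$a\#b=\sum_na(t,x,k+n)\,b_n(t,k)\,e^{in\cdot x}.$$

Since $\Lambda$ is uniformly Lipschitz, $m(k+n)\le Cm(k)(1+|n|)^C$. The rapid decay of the Fourier coefficients and Taylor's formula then give the following rules, for $a\in S(m)$ and $b\in S(m')$.

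1. Operators in $S(1)$ are uniformly bounded.
2. $a\#b-ab\in S(mm'/\Lambda)$, and $a\#b-ab+i\,\partial_ka\cdot\partial_xb\in S(mm'/\Lambda^2)$. If $b$ does not depend on $x$, then $a\#b=ab$.
3. The adjoint of $a$ has symbol $a^\dagger$ modulo $S(m/\Lambda)$.
4. $[Q,a]$ and $[\mathcal D,a]$ lie in $S(m)$, because $\partial_kQ\in S(1)$.
5. If $a\in S(1)$ is Hermitian and $a\ge2c_0>0$, put $b=(a-c_0)^{1/2}$. The positive operator $c_0+b^*b$ has symbol $a$ modulo $S(1/\Lambda)$.

We have $s\in S(\Lambda)$, and the scalar $\varrho^2=1+\operatorname{tr}\Xi$ satisfies $\varrho^2\asymp\Lambda^2$. Finally, (6) gives

$$E\in S(\varepsilon^{2p}\Lambda^2)\subset S(\varepsilon w\Lambda).\tag{9}$$

This inclusion is the only place where $q\le p$ is used.

## 4. Linearized Data Setting and Evolution

We prove Theorem 1(a) by splitting $u$ into a gauge part, a wave part and a grid-scale part.

**Spatial covariance.** Let $P^c(t,x,\zeta)$ be the polynomial symbol of twice the linearized continuum Ricci operator. The coefficients of its first order terms differ from those of $P$ by $O(h^{2p})$, so

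$$P=P^c(t,x,s)+L[E]+S(1).$$

The operator $X\mapsto\pounds_Xg$ has symbol $i(G+2i\Gamma)$, where $(\Gamma X)_{ij}=\Gamma^l_{ij}X_l$. The linearized Ricci operator maps $\pounds_Xg$ to $\pounds_X\mathrm{Ric}$, which is of first order in $X$. Only the term $\Gamma$, of degree zero, depends on $x$. Hence the pointwise product $P^c(\zeta)(G(\zeta)+2i\Gamma)$ has degree at most one in $\zeta$. With $G_0=G/\Lambda$, rule 2 and (9) now give

$$P\#(G_0+2i\Gamma/\Lambda)=L[E]G_0+S(w).\tag{10}$$

**Separating the modes.** Define

$$J=\Lambda\varrho^{-2}V,\quad \Pi=1-G_0J,\quad A=JL[E]G_0,\quad H=\varrho^{-2}\Pi L[E]G_0,$$

$$T_0=G_0+2i\Gamma/\Lambda-H,\qquad T_1=1-T_0\#J .$$

Then $A\in S(\varepsilon w\Lambda)$ and $H\in S(\varepsilon w/\Lambda)$, while $J,\Pi,T_0,T_1\in S(1)$. By (7),

$$L[\Xi]\,\Pi=\varrho^2\Pi-1-\operatorname{tr}E+L[E]\Pi.\tag{11}$$

It follows that $P\#H=\Pi L[E]G_0+S(\varepsilon^2w^2)+S(w)$. Subtract this from (10), and use $(1-\Pi)L[E]G_0=G_0A$. Since $T_0\#A=G_0A+S(\varepsilon^2w^2)+S(w)$, we find

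$$P\#T_0=T_0\#A+\Theta_0+S(w),\qquad\Theta_0\in S(\varepsilon w^2).\tag{12}$$

Similarly, $T_1=\Pi+S(1/\Lambda)+S(\varepsilon w/\Lambda)$ and (11) give

$$P\#T_1=T_1\#\varrho^2+\Theta_1+S(\Lambda),\qquad\Theta_1\in S(\varepsilon w\Lambda).\tag{13}$$

For the wide stencil, $A$, $H$, $\Theta_0$ and $\Theta_1$ all vanish.

Let $v=T_0X+T_1z$. By (12), (13) and rule 4,

$$\mathcal Lv=T_0(\mathcal D^2+A)X+T_1(\mathcal D^2+\varrho^2)z+\Theta_0X+\Theta_1z+\mathcal H,\tag{14}$$

where

$$\mathcal H=S(1)\mathcal DX+S(w)X+S(1)\mathcal Dz+S(\Lambda)z .$$

**Cutting off the grid scale.** In the compact case, choose smooth periodic functions $\chi_-,\chi,\chi_+$ of $hk$, with values in $[0,1]$ and supported in $|hk|\le\delta$ modulo $2\pi$. Require $\chi_-=1$ near zero, $\chi\chi_-=\chi_-$ and $\chi\chi_+=\chi$. The constant $\delta$ is fixed below.

On the support of $\partial_k\chi$ we have $w\asymp\Lambda$. Rule 2 therefore gives

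$$[\mathcal L,\chi]=S(1)\mathcal D+S(w).$$

In the wide case, take $\chi=\chi_+=1$ and omit the unknown $r$ below.

We seek $u=\chi v+(1-\chi)r$, where $(X,z,r)$ solves the linear system of ordinary differential equations

$$(\mathcal D^2+A)X=JF_1,\qquad(\mathcal D^2+\varrho^2)z=F_1,\tag{15}$$

$$\mathcal Lr+\chi_-(2h^{-1}\mathcal Dr+h^{-2}r)=F_2,\tag{16}$$

$$F_2=F-[\mathcal L,\chi](v-r),\qquad F_1=F_2-\mathcal H-\chi_+(\Theta_0X+\Theta_1z).$$

Since $T_0J+T_1=1$ as operators, (14) gives $\chi\mathcal Lv=\chi F_2$. Also $(1-\chi)\mathcal Lr=(1-\chi)F_2$. Hence $\mathcal Lu=F$.

At $t=0$, set

$$X=Ju,\quad z=u,\quad r=(1-\chi_-)u,\quad \mathcal DX=Ju',\quad\mathcal Dz=u',\quad\mathcal Dr=\mathcal Du,$$

where $u'=\mathcal Du-[\mathcal D,T_0]X-[\mathcal D,T_1]z$. These data reproduce $u(0)$ and $\mathcal Du(0)$. By uniqueness, we have represented the solution of (3).

**The gauge and wave parts.** By (8),

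$$\big(\Lambda^{-2}\varrho^2(\det g)g^{-1}\big)A=W:=\Lambda^{-2}\sum_je_jc_jc_j^T,$$

and $W$ is a nonnegative Fourier multiplier. Let $\mathbf M=c_0+b^*b$, with $c_0\le1$, be the block diagonal operator that rule 5 associates with the symbols $\Lambda^{-2}\varrho^2(\det g)g^{-1}$ and $\Lambda^2/\varrho^2$. Put

$$\mathbf X=(X,z),\qquad \mathbf W=\operatorname{diag}(W+c_0^2w^2,\ \Lambda^2).$$

Then (15) becomes

$$\mathbf M\mathcal D^2\mathbf X+\mathbf W\mathbf X=(c_0^2w^2X,0)+\mathbf M(JF_1,F_1)+S(w)X+S(\Lambda)z.\tag{17}$$

Define

$$\mathcal E=(\mathbf M\mathcal D\mathbf X,\mathcal D\mathbf X)+(\mathbf W\mathbf X,\mathbf X),\qquad \mathcal F=\|w^{1/2}\mathcal D\mathbf X\|^2+(w\mathbf W\mathbf X,\mathbf X).$$

The multiplier $\mathbf W$ commutes with $\mathcal D$. Since $[b,Q]$ is bounded,

$$\operatorname{Re}(\mathbf MQ\psi,\psi)\ge c_0(Q\psi,\psi)-C\|\psi\|^2$$

for every $\psi$. Using $Q\ge w-1$, we obtain

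$$\frac{d\mathcal E}{dt}\le-2c_0\mathcal F+C\mathcal E+2\operatorname{Re}(\mathbf M\mathcal D^2\mathbf X+\mathbf W\mathbf X,\mathcal D\mathbf X).$$

The first term on the right of (17) contributes at most $c_0\mathcal F$.

For the $\Theta$ terms, note that $\varepsilon\lesssim\delta$ on the support of $\chi_+$ when $h\le\delta$. The operator $w^{-1/2}\mathbf M(J,1)w^{1/2}$ is bounded, and

$$\|\varepsilon^{-1}w^{-1/2}(\Theta_0X+\Theta_1z)\|\lesssim\|w^{3/2}X\|+\|w^{1/2}\Lambda z\|.$$

So these terms contribute at most $C'\delta\mathcal F$, with $C'$ independent of $\delta$. Fix $\delta$ so that $C'\delta\le c_0$.

Put $\mathbf r=(r/h,\mathcal Dr)$. Every remaining term in (17) has norm $O(\mathcal E^{1/2}+\|\mathbf r\|+\|F\|)$, and so does $F_2$. Thus

$$\frac{d\mathcal E}{dt}\le C\mathcal E^{1/2}\big(\mathcal E^{1/2}+\|\mathbf r\|+\|F\|\big).\tag{18}$$

**The grid-scale part.** Equation (16) has the form $\partial_t\mathbf r=h^{-1}\mathsf M\mathbf r+O(\|\mathbf r\|+\|F_2\|)$, where

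$$\mathsf M=-hQ+\begin{pmatrix}0&1\\-h^2L[\Xi]-\chi_-&-2\chi_-\end{pmatrix}.$$

This symbol is a smooth function of $g$ and $hk$ alone. The eigenvalues of $L[\Xi]$ are nonnegative, so every eigenvalue of $\mathsf M$ has real part $-(hQ+\chi_-)\le-c<0$.

Following Kreiss [11], we use a symmetrizer. The matrix

$$\Upsilon=\int_0^\infty e^{\tau\mathsf M^\dagger}e^{\tau\mathsf M}\,d\tau$$

is smooth and positive, and $\Upsilon\mathsf M+\mathsf M^\dagger\Upsilon=-1$. Apply rules 1–3 and 5 with $\Lambda$ replaced by $1/h$. The positive operator $\boldsymbol\Upsilon$ supplied by rule 5 satisfies

$$\frac d{dt}(\boldsymbol\Upsilon\mathbf r,\mathbf r)\le C\|\mathbf r\|\big(\|\mathbf r\|+\|F_2\|\big).\tag{19}$$

Initially, $\mathcal E^{1/2}+\|\mathbf r\|\lesssim\|u\|_1+\|\mathcal Du\|$. At all times, $\|u\|+\|\mathcal Du\|\lesssim\mathcal E^{1/2}+\|\mathbf r\|$. Adding (18) and (19) and applying Gronwall's inequality proves (4). ∎

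## 5. Numerical Behavior – Convergent Case

We deduce Theorem 1(b) by Strang's method of high order approximate solutions [12].

First, the continuum linearization $\mathcal L_0u=F$ has a smooth solution on $[0,T]$ for all smooth data and sources. Indeed, the construction for the wide stencil applies with $s=k$, $Q=0$ and ordinary pseudodifferential operators. It leads to

$$\partial_t^2X=J(F-\mathcal H),\qquad \partial_t^2z+(1-g^{ij}\partial_i\partial_j)z=F-\mathcal H .$$

For every $m$, this is a bounded perturbation of an ordinary differential equation and a wave equation, on the space of $(X,\partial_tX,z,\partial_tz)\in H^m\times H^m\times H^{m+1}\times H^m$. Picard iteration solves it in each of these spaces.

Fix a large integer $M$ and set

$$g^a=g+\sum_{j=\ell}^{M-1}h^jg_j .$$

Substitute $g^a$ into (2) and expand in $h$. At order $h^j$ one obtains $\mathcal L_0g_j=F_j$, where $F_j$ is smooth and is determined by the preceding terms. Choose the data of $g_j$ so that $g^a(0)=g(0)$ and $\mathcal Dg^a(0)=-2K(0)+O(h^M)$. The residual of $g^a$ in (2) is then $O(h^M)$.

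Let $u=g_h-g^a$ and $\mathfrak e=\|u\|+\|\mathcal Du\|$. Then $u$ solves (3) on the background $g^a$, with $F$ consisting of the residual and of terms at least quadratic in $u$. The inverse inequality $|\cdot|_0\le Ch^{-3/2}\|\cdot\|$ shows that, as long as $\mathfrak e\le h^{7/2}$,

$$\|F\|\le Ch^M+Ch^{-2}\big(|u|_0+|\mathcal Du|_0\big)\mathfrak e\le C(h^M+\mathfrak e).$$

By (4) and Gronwall's inequality, $\mathfrak e\le C(h^M+\vartheta)$. For $M\ge4$ and $\vartheta\le h^4$ this improves the assumed bound when $h$ is small. The solution therefore continues to time $T$.

When $\vartheta=0$, we have $|u|_m+|\mathcal Du|_m\lesssim h^{M-m-3/2}$. Taking $M\ge\ell+m+2$ completes the proof. ∎

In particular, if $(g,K)$ satisfies the constraints, their discrete violations are $O(h^\ell)$.

## 6. Numerical Behavior – Growing Modes

From now on the stencil is compact, and $\sigma=0$ or $q>p$. An overdot denotes $\mathcal D$.

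Consider metrics that depend only on $(t,x)$ and are diagonal in the coordinates $(x'_1,x'_2,x_3)$:

$$g_i=\bar g_i(1+2\varphi_i),\qquad\bar g=(1,1,t^2).$$

Rotate the difference operators into these coordinates. On $e^{ikx}$ the only nonzero ones are $D'_1$, $D'_{11}$ and $D'_{22}$. Their symbols are $i\sqrt2\,s(hk)/h$, $-a$ and $-b$, where

$$a=\frac{2s(hk)^2+e(hk)}{h^2},\qquad b=\frac{e(hk)}{h^2}.$$

These difference quotients are invariant under reflection of $x'_2$ and of $x_3$. Hence $\mathcal R$ is diagonal, and the scheme preserves this class of metrics. The part of $2\mathcal R_{ii}$ that contains second differences is

$$-\sum_{l\ne i}g_l^{-1}\big(D'_{ll}\,g_i+D'_{ii}\,g_l\big).\tag{20}$$

For each Fourier mode, (2) becomes

$$\ddot\varphi+\frac{\dot\varphi}t+\frac{\dot\varphi_1+\dot\varphi_2+\dot\varphi_3}{t}\begin{pmatrix}0\\0\\1\end{pmatrix}+\begin{pmatrix}b&a&a\\b&a&b\\0&0&a+b\end{pmatrix}\varphi=F,\tag{21}$$

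where $F$ collects the nonlinear terms.

In the continuum $b=0$, and the last matrix is diagonalizable. For $b>0$ it has a Jordan block at the *nonzero* eigenvalue $a+b$. This block is the source of the instability.

Define

$$\omega^2=a+b,\quad \hat a=a/\omega^2,\quad\hat b=b/\omega^2,\quad\beta=\hat a-\hat b,\quad\nu^2=2\hat a\hat b\,\omega .$$

For $0<h|k|\le\pi$, (6) gives

$$\omega\asymp|k|,\qquad\nu^2\asymp h^{2p}|k|^{2p+1},\qquad Q\asymp\sigma h^{2q-1}k^{2q},\qquad \hat b\,\omega\le\nu^2\le\omega/2.\tag{22}$$

Substitute

$$\varphi_1=y+\hat a(\theta+\beta f),\qquad\varphi_2=y-\hat b(\theta+\beta f),\qquad\varphi_3=f .$$

This change of variables and its inverse are uniformly bounded. The amplitude $\theta$ is the gauge mode, while $y$ and $f$ are waves. With $\tau=\varphi_1+\varphi_2+\varphi_3=2y+\beta\theta+(1+\beta^2)f$, equation (21) becomes

$$\begin{aligned}\ddot y+\omega^2y&=-\omega\nu^2f-\dot y/t+O(F),\\ \ddot f+\omega^2f&=-(\dot f+\dot\tau)/t+O(F),\\ \ddot\theta&=-(\dot\theta-\beta\dot\tau)/t+O(F).\end{aligned}$$

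Assume that $\nu\ge1$, that $\omega$ is large and that $1\le t\le2$. Set

$$Y_\pm=(\dot y\pm i\omega y)/\nu,\qquad Z_\pm=\dot f\pm i\omega f,\qquad U=(Y_+,Z_+,Y_-,Z_-,\dot\theta,\nu\theta/4).$$

Up to terms $O(|U|+|F|)$,

$$\dot Y_\pm=\pm i\omega Y_\pm+\tfrac{i\nu}2(Z_+-Z_-),\qquad \dot Z_\pm=\pm i\omega Z_\pm-\tfrac\nu t(Y_++Y_-),\qquad\ddot\theta=\tfrac{\beta\nu}t(Y_++Y_-).$$

Thus $\dot U=(\omega\mathsf A_0+\nu\mathsf A_1(t)+O(1))U+O(F)$, with $\mathsf A_0=\operatorname{diag}(i,i,-i,-i,0,0)$.

Choose $\mathsf C(t)$ so that $[\mathsf A_0,\mathsf C]$ cancels the entries of $\mathsf A_1$ that connect different eigenspaces of $\mathsf A_0$. Conjugation by $1+(\nu/\omega)\mathsf C$ removes those entries. The error is $O(\nu^2/\omega)$, which is bounded by (22). The remaining blocks are

$$\pm i\omega+\nu\begin{pmatrix}0&\pm i/2\\-1/t&0\end{pmatrix},\qquad\nu\begin{pmatrix}0&0\\1/4&0\end{pmatrix}.$$

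Each of the first two is diagonalized by a bounded smooth change of basis, and has eigenvalues with real parts $\nu/(2\sqrt t)$ and $-\nu/(2\sqrt t)$. The Hermitian part of the last is at most $\nu/8$. The propagator for $U$ from $t'$ to $t\ge t'$ is therefore bounded by

$$C\,e^{\Phi(t)-\Phi(t')},\qquad\Phi(t)=\nu(\sqrt t-1)-Q\,(t-1).\tag{23}$$

Now take $F=0$ and the pure gauge data

$$\varphi(1)=(\alpha\cos kx,0,0),\qquad\dot\varphi(1)=0,\qquad\alpha>0.\tag{24}$$

For these data $|Y_+|\asymp|U|\asymp\nu\alpha$ and $Z_+=0$. The two eigenvectors of the first block have the form $(1,\zeta)$ and $(1,-\zeta)$. So the growing one initially has a coefficient of size $\asymp\nu\alpha$.

By Duhamel's formula and (23), the $O(1)$ terms change this coefficient by at most $C(t-1)\nu\alpha e^{\Phi(t)}$. The conjugation contributes a further $O(\nu/\omega)|U|$. Hence, for some $\tau_0>0$,

$$\omega|\varphi|+|\dot\varphi|\gtrsim|Y_+|+|Z_+|\gtrsim\nu\alpha\,e^{\Phi(t)},\qquad1\le t\le1+\tau_0.\tag{25}$$

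It remains to choose $k$.

- If $\sigma=0$, take $k=\lfloor N/2\rfloor$. Then $\nu\asymp h^{-1/2}$.
- If $\sigma>0$, then $Q/\nu$ is asymptotic to a constant times $h^{-1/2}(hk)^{2q-p-1/2}$ as $hk\to0$. Choose $k$ so that $Q/\nu\to1/4$. Then $hk\asymp h^{1/(4q-2p-1)}$, and $\nu\asymp h^{-\gamma}$. Here $\gamma>0$ because $q>p$.

In both cases $\Phi'\ge c\nu$ on $[1,2]$, so (25) proves Theorem 2(a). ∎

## 7. Vacuum Data for Which the Scheme Diverges

We first follow the growing mode into the nonlinear regime, by a bootstrap of the type used by Guo and Strauss [13]. We then place infinitely many such modes in one smooth data set.

**A single mode.** Restrict to grids with $N=n_0k$. If $\sigma=0$, take $n_0=2$. If $\sigma>0$, let $n_0\to\infty$ and take $k$ asymptotic to the constant multiple of $n_0^{4q-2p-2}$ that makes $Q/\nu\to1/4$.

The nonlinear solution with data (24) contains only the harmonics $e^{inkx}$ with $n\in\mathbb Z/n_0\mathbb Z$. We choose representatives $|n|\le n_0/2$. A subscript $n$ on $\omega,\nu,Q,U,F$ refers to the $n$th harmonic, and $\nu,\Phi$ without a subscript refer to $n=1$.

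Harmonics with $|n|\ge2$ occur only if $\sigma>0$. For them, (22) gives $Q_n/\nu_n\asymp|n|^{2q-p-1/2}$, and the exponent is at least $5/2$. For fixed $n$ this ratio tends to $|n|^{2q-p-1/2}/4\ge\sqrt2$. Thus, for small $h$,

$$Q_n\ge\nu_n,\qquad Q_n\gtrsim|n|\nu_n\qquad(|n|\ge2).\tag{26}$$

Define $\mathsf N_n=(\omega_n/k)\,\nu_n|U_n|$ for $n\ne0$. For the mean, define $\mathsf N_0=\nu^2|\varphi|+|\dot\varphi|$. By (22) and $\nu_n\gtrsim\nu$, the $n$th harmonic satisfies

$$|\varphi|\lesssim\frac{\mathsf N_n}{\nu^2},\qquad|\dot\varphi|\lesssim\mathsf N_n,\qquad\omega_n|\varphi|\lesssim\frac{k\,\mathsf N_n}{\nu^2},\tag{27}$$

$$\omega_n\big(|\varphi_2|+|\varphi_3|\big)\lesssim\mathsf N_n,\qquad\omega_n^2\big(|\varphi_2|+|\varphi_3|\big)+b_n|\varphi_1|\lesssim k\,\mathsf N_n.\tag{28}$$

For (28), use

$$|\varphi_2|+|\varphi_3|+\hat b_n|\varphi_1|\lesssim|y|+|f|+\hat b_n|\theta|\lesssim\nu_n|U_n|/\omega_n .$$

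Up to factors analytic in $\varphi$ near zero, the nonlinear terms are of three kinds.

1. By (20), $\varphi$ multiplied by $D'_{22}\varphi_1$ or by a second difference of $\varphi_2$ or $\varphi_3$.
2. $D'_1\varphi$ multiplied by $D'_1\varphi_2$ or $D'_1\varphi_3$. There is no term $(D'_1\varphi_1)^2$, because a metric in which only $g_1(x)$ varies is flat.
3. Quadratic expressions in $\varphi$ and $\dot\varphi$.

For $t_1\le1+\tau_0$, put

$$\mathsf N=\sum_n\ \sup_{1\le t\le t_1}e^{-\Phi(t)}\mathsf N_n(t).$$

Products correspond to convolutions in $n$. As long as $e^{\Phi(t_1)}\mathsf N/\nu^2$ is small, (27), (28) and $\nu^2\lesssim k$ give

$$\sum_n\sup_t e^{-2\Phi}|F_n|\lesssim\frac k{\nu^2}\,\mathsf N^2.\tag{29}$$

A source bounded by $e^{2\Phi(t)}$ contributes $O(e^{2\Phi(t)})$ to $\mathsf N_n$, uniformly in $n$:

- For $|n|=1$, this follows from (23) and $\Phi'\ge c\nu$.
- For $|n|\ge2$, (23) and (26) bound the propagator by $Ce^{-Q_n(t-t')/2}$, and $|n|\nu_n\lesssim Q_n$.
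- For $n=0$, integrate $\ddot\varphi=O(|\dot\varphi|)+F_0$ twice. Each integration gains a factor $1/\nu$.

Consequently

$$\mathsf N\le C\nu^2\alpha+C\,\frac k{\nu^2}\,e^{\Phi(t_1)}\,\mathsf N^2.\tag{30}$$

Fix a small constant $\eta>0$. Given $j\ge1$, take $\alpha=k^{-j-1}$ and define $t_*$ by $\alpha e^{\Phi(t_*)}=\eta/k$. Then

$$0<t_*-1\lesssim j(\log k)/\nu,$$

which tends to zero as $h\to0$.

By (30) and continuity, the solution exists up to $t_*$ with $\mathsf N\le2C\nu^2\alpha$. In particular $g$, $g^{-1}$ and $K$ stay bounded. By (29), the nonlinear correction to $U_1(t_*)$ is $O(\eta)\,\nu\alpha e^{\Phi(t_*)}$, so (25) survives when $\eta$ is small. Multiplying (25) by $k$, we obtain

$$|g(t_*)|_2+|K(t_*)|_1\ge c\,\nu\asymp h^{-\gamma}.\tag{31}$$

By periodicity, this lower bound is attained in every period $2\pi/k$ of $x$.

**One smooth solution.** Choose smooth cutoffs $\psi_j$ with disjoint supports in $(0,1)$, each equal to one on an interval $I_j$. For each $j$, choose one of the above grids, with parameters $h_j,k_j,t_{*j}$, so fine that $h_j\le1/j$ and

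$$\|k_j^{-j-1}\psi_j\cos k_jx\|_{C^j}\le2^{-j-2},\qquad t_{*j}-1\le\frac{|I_j|}j,\qquad e^{-|I_j|/(8h_j)}\le h_j^4 .$$

We also require the middle half of $I_j$ to contain several periods. The function

$$\mathcal A=1+2\sum_jk_j^{-j-1}\psi_j(x)\cos k_jx,$$

extended periodically, is smooth and positive.

Suppose that Theorem 2(b) fails for this $\mathcal A$. On the $j$th grid, compare the numerical solution with the single mode solution constructed above. Their data agree on $I_j$, and both have uniformly bounded $g$, $g^{-1}$ and $K$.

Write $h=h_j$, and let $\Delta=|\delta g|/h+|\delta K|$ measure their difference. Since the stencil is finite, the scheme gives

$$\partial_t\Delta(x)\le\frac Ch\max_{|x'-x|\le Ch}\Delta(x').$$

Let $x_j$ be the midpoint of $I_j$. The supremum of $e^{-\operatorname{dist}(x,x_j)/h}\Delta(x)$ is initially at most $Ch^{-1}e^{-|I_j|/(2h)}$, and it grows at a rate of at most $C/h$. For large $j$, on the middle half of $I_j$,

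$$\Delta(t_{*j})\le Ch^{-1}\exp\Big(-\frac{|I_j|}{4h}+\frac{C|I_j|}{jh}\Big)\le Ch^3 .$$

Hence (31) also holds, with a smaller constant, for the numerical solution with the data (5). Since $t_{*j}\to1$ and $h_j^{-\gamma}\to\infty$, this contradicts the assumed bound. ∎

## 8. Summary

For the ADM equations in the gauge of [2], the outcome for centered differences of order $2p$ is as follows.

| Second differences | Dissipation | Behavior |
|---|---|---|
| wide | none | converges at order $2p$ |
| wide | any $q$ | converges at order $\min(2p,2q-1)$ |
| compact | $q\le p$ | converges at order $2q-1$ |
| compact | $q>p$ | amplifies by $\exp(ch^{-\gamma})$; diverges for some smooth data |
| compact | none | amplifies by $\exp(ch^{-1/2})$; diverges for some smooth data |

In the first three cases, the control of gauge and constraint error modes anticipated in [2] holds on arbitrary backgrounds and in the full nonlinear evolution. In the last two it fails. The cause is a resonance between wave modes that is created by the stencil and closed by the background extrinsic curvature. An analysis about Minkowski space in its standard slicing cannot detect this exponential growth.

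The results concern periodic grids and continuous time. The divergence is established for second differences of $g$ and first differences of $K$, which are the quantities entering the curvature. We make no claim of divergence in weaker norms.
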